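# Exact Coherent Pump–Probe Dynamics of the Fermi Edge Singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the differential transmission of the Fermi edge singularity decays at negative pump–probe delay τ. For a two-dimensional two-band lattice with infinitely heavy holes and a contact electron–hole attraction, we show that the nonlinear polarization is asymptotically proportional to the linear one. The error bound holds for a pump of any intensity, detuning and finite duration. The signal therefore decays as $|\tau|^{\beta-1}e^{-|\tau|/T_2}$, where β is the exponent of the linear absorption. For the pump-dressed Hamiltonian that describes off-resonant excitation, we find the entire decay curve in the limit of long dephasing time $T_2$. It is an incomplete gamma function with mean decay time $\beta T_2$, and the pump enters through one complex number. From this number we obtain the ac Stark shift of the edge to all orders in the interaction.

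## I. INTRODUCTION

When a weak probe precedes a pump, the differential transmission records the part of the probe polarization that survives until the pump arrives. For a discrete line it decays exponentially with the delay [1]. In a doped quantum well the absorption onset is instead a Fermi edge singularity (FES), a many-body continuum created by the response of the Fermi sea to the photoexcited hole [2–4]. Its off-resonant nonlinearity differs markedly from that of an exciton [5].

Primozich, Shahbazyan, Perakis and Chemla [6] found a non-exponential decay of the FES signal at negative delay (see also the review [7]). They used an effective Hamiltonian of second order in the pump field and solved coupled cluster equations numerically. Their analytic formula for short pulses treats the pump as a rigid shift of the bands. It reproduced the numerical time dependence qualitatively, but not the magnitude.

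Later work has mostly considered a single localized center. Porras, Fernández-Rossier and Tejedor [8] obtained its susceptibilities, order by order in the field, by bosonization. They assumed a weak potential and spectrally narrow pulses tuned near the edge, and their formulas already display the power law of the linear response. Multipulse sequences for one heavy impurity have been treated with functional determinants [9,10]. A strong pump acting on a crystal poses a different problem, because it creates a finite density of holes and moves them between sites.

We obtain three results.

1. In the full two-band model, with no expansion in the pump or the interaction, the polarization at long negative delay is proportional to the linear response, up to a bounded error [Eqs. (18) and (19)].
2. For a class of effective Hamiltonians that contains the band renormalizations of Ref. [6], the whole dependence on delay and frequency near the edge has a closed form [Eq. (22)].
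3. In the same class, the ac Stark shift is given by an explicit formula valid at any interaction strength [Eq. (24)].

The first result is what the operator product expansion of boundary field theory suggests [11]. Here it is derived on the lattice, with enough control to apply to an arbitrary pump. The only many-body result on the edge that we take from the literature is the linear law, Eq. (5).

Section II defines the model. Section III reduces correlation functions of local operators to the linear response. Section IV treats the effective Hamiltonian, and Section V derives the spectra. The estimates are proved in the Appendices.

## II. TRANSIENT ABSORPTION OF THE TWO-BAND MODEL

We consider spinless electrons $a_j$ and holes $b_j$ on the square lattice at zero temperature, with $\hbar=1$. In the frame rotating at the threshold frequency,

$$H=\sum_{\bf k}\varepsilon_{\bf k}a^\dagger_{\bf k}a_{\bf k}-\sum_j\big(E_*+Va_j^\dagger a_j\big)b_j^\dagger b_j ,\qquad V>0, \tag{1}$$

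$$H_p(t)=\mu\,\mathcal E_p(t)\sum_jU_j^\dagger+{\rm H.c.},\qquad U_j^\dagger=a_j^\dagger b_j^\dagger . \tag{2}$$

The constant $E_*$ is fixed below. The envelope $\mathcal E_p$ is any continuous complex function supported in $[0,t_p]$, so it includes the detuning and any chirp.

Energies are measured from the Fermi level. We assume that:

- the hopping has finite range and the critical points of $\varepsilon_{\bf k}$ are nondegenerate;
- the Fermi level lies inside the band and is not a critical value;
- the Fermi line contains a curved arc.

Nearest-neighbor hopping away from half filling is an example. The initial state $|0\rangle$ is the Fermi sea $|F\rangle$ without holes.

Let $e_x$ be the orbital at site $x$, and put $e=e_0$. Let $h_0$ be the band Hamiltonian and $h=h_0-V|e\rangle\langle e|$. Their projectors onto negative energies are $P$ and $Q$, respectively. With the density of states $\rho$, define

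$$g(z)=\int\frac{\rho(\varepsilon)\,d\varepsilon}{z-\varepsilon},\qquad d(z)=1+Vg(z),\qquad d(\varepsilon+i0)=|d|\,e^{-i\delta(\varepsilon)} . \tag{3}$$

The phase shift lies in $(0,\pi)$ inside the band. It equals $\pi$ between the bound state of $h$ and the band bottom.

A hat denotes second quantization, and colons subtract the average in $|F\rangle$. With one hole at the origin, the electrons evolve with

$$K={:}\hat h_0{:}-Va_0^\dagger a_0-E_*,\qquad E_*=-\frac1\pi\int_{-\infty}^0\delta(\varepsilon)\,d\varepsilon . \tag{4}$$

By Fumi's theorem $K\ge0$ [12]. Put $\psi=a_0^\dagger|F\rangle$ and $\psi_T=e^{-iKT}\psi$. The Mahan–Nozières–De Dominicis law [2–4] states that, as $T\to\infty$,

$$G(T)\equiv\langle\psi|\psi_T\rangle=\mathcal A\,(iT)^{\beta-1}[1+o(1)],\qquad \beta=2\nu-\nu^2,\quad \nu=\frac{\delta(0)}{\pi}, \tag{5}$$

with $\mathcal A>0$. Here $0<\beta<1$.

A weak delta-function probe arrives at $\tau=-T<0$. The response per site in the probe direction and its spectrum are

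$$\Pi(t,\tau)=\sum_j\langle0|[U_j(t),U_0^\dagger(\tau)]|0\rangle,\qquad \chi(\omega,\tau)=\int_\tau^\infty dt\,e^{-z(t-\tau)}\,\Pi(t,\tau). \tag{6}$$

The operators evolve with $H+H_p$, and $z=\Gamma-i\omega$. As in Ref. [6], $\Gamma=1/T_2$ is a phenomenological dephasing rate. The absorption is proportional to ${\rm Re}\,\chi$. Without the pump, $\Pi=G(t-\tau)$ and $\chi=\chi_0(\omega)$. The differential transmission of a thin sample is proportional to $-{\rm Re}\,\Delta\chi$, where $\Delta\chi=\chi-\chi_0$.

Since $U_0^\dagger(\tau)|0\rangle=-b_0^\dagger\psi_T$ and $\langle0|b_0^\dagger=0$, we have exactly, for $t\ge0$,

$$\Pi(t,\tau)=\langle F|A(t)|\psi_T\rangle,\qquad A(t)=\sum_j\big\langle[b_0^\dagger,U_j(t)]\big\rangle_{\rm hole\ vacuum}. \tag{7}$$

The operator $A(t)$ acts on electrons only. It lowers their number by one, because the pump conserves the difference of the electron and hole numbers.

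We use the Lieb–Robinson bound for time-dependent fermion interactions of finite range [13]. It states that a local operator evolved for a time $t$ is supported within a distance proportional to $t$, up to tails that decay at any chosen exponential rate. Only $O[(1+t)^2]$ sites $j$ therefore contribute appreciably to Eq. (7), and for some velocity $v$,

$$A(t)=\sum_{L\ge2}A_L(t),\qquad \|A_L(t)\|\le C(1+t)^2\min\{1,e^{vt-L}\}. \tag{8}$$

Each $A_L$ is supported in the square $X_L$ of radius $L$ and lowers the electron number by one. Constants $C$ may depend on the model and on the pump, but not on $t$, $T$ or $L$.

## III. REDUCTION TO THE LINEAR RESPONSE

Let $e_+=(1-P)e$. The state $\psi=a^\dagger(e_+)|F\rangle$ is a Slater determinant whose occupied space is spanned by ${\rm Ran}\,P$ and $e_+$. Call the projector on this space $P_+$. Fix an exponent $\gamma$ with

$$1-\beta<\gamma<\min\{1,\tfrac32-\nu\}.$$

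This is possible for every $0<\nu<1$, since $1-\beta=(1-\nu)^2$.

The reduction has two ingredients. The first, derived in Appendix A, is an explicit splitting of every site orbital:

$$e_x=v_x+r_x,\qquad P_+v_x=v_x,\qquad \|a(r_x)\psi_T\|\le C(1+|x|)^2\,T^{-\gamma}\quad(T\ge1). \tag{9}$$

Thus $a(v_x)$ annihilates the bra $\langle\psi|$, and $a(r_x)$ almost annihilates the ket $\psi_T$.

The second is an operator identity, derived in Appendix B. Let $Y$ be a number-conserving polynomial in the $a_x$ with $x\in X_L$ and in arbitrary creation operators. Then

$$Y=c(Y)+\sum_{x\in X_L}\big[Y_x\,a(r_x)-a(v_x)\,Y_x\big],\qquad |c(Y)|,\ \|Y_x\|\le e^{C\ln^3L}\,\|Y\| . \tag{10}$$

The number $c(Y)$ is obtained by ordering the creation operators to the left and applying Wick's rule with the contraction $\langle a^\dagger(f)a_x\rangle=\langle v_x|f\rangle$. The slow growth of the bound is essential. An expansion in monomials would give $e^{CL^2}$, which cannot be summed against Eq. (8).

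Now let $A$ be supported in $X_L$ and lower the electron number by one. We write $\langle F|=\langle\psi|a^\dagger(e_+)/\|e_+\|^2$ and apply Eq. (10) to $Y=a^\dagger(e_+)A$. The terms containing $a(v_x)$ vanish, and Eq. (9) bounds those containing $a(r_x)$. With the linear functional $\Lambda(A)=c(a^\dagger(e_+)A)/\|e_+\|^2$, we obtain

$$\big|\langle F|A|\psi_T\rangle-\Lambda(A)\,G(T)\big|\le e^{C\ln^3L}\,\|A\|\,T^{-\gamma},\qquad |\Lambda(A)|\le e^{C\ln^3L}\,\|A\| . \tag{11}$$

The normalization is $\Lambda(a_0)=1$. This estimate does not use Eq. (5), which serves only to show that the error is smaller than $G(T)$.

## IV. EFFECTIVE HAMILTONIAN NEAR THE EDGE

For an off-resonant pump, Ref. [6] replaces $H+H_p$ by a Hamiltonian that conserves the number of holes. In this description we omit real carriers left by the pump and the pump-induced electron–electron interaction. Both are included in Eq. (7).

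In the frame attached to the hole [14], a hop of the hole by $j$ becomes a translation $\mathsf T_j$ of the electrons. In the sector with one pair and zero total momentum we allow

$$\tilde H(t)=K+{:}\hat w(h_0,t){:}+W(t),\qquad W(t)=\sum_jW_j(t)\,\mathsf T_j=W(t)^\dagger . \tag{12}$$

Both corrections are continuous in $t$, vanish outside $[0,t_p]$, and need not be small.

- The electron self-energy $w(\varepsilon,t)$ is real and smooth in $\varepsilon$, uniformly in $t$. We extend it smoothly outside the band.
- The $W_j$ conserve the electron number and are quasi-local, meaning norm limits of local operators. They satisfy $\int dt\sum_j\|W_j\|<\infty$.

A hole self-energy $w^v_{\bf q}(t)$ contributes its Fourier coefficients to the $W_j$. Changes of the electron–hole interaction also belong to $W$. In particular, Eq. (12) retains the recoil that the pump gives to the hole.

For $t>t_p$ the response is $\Pi=\langle\psi|e^{-iKt}S|\psi_T\rangle$, where $S=e^{iKt_p}\,\mathcal T\exp(-i\int_0^{t_p}\tilde H\,dt)$. We now show that $S$ acts near the threshold as a number.

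By Duhamel's formula, the kernel of $y(t)=w(h,t)-w(h_0,t)$ decays faster than any power of the distance from the origin. Hence $\hat y$ is quasi-local. The operator ${:}\hat w(h_0,t){:}+\hat y(t)$ is the second quantization of $w(h,t)$. It commutes with $K$ and with itself at different times. Let $\Phi$ be its time integral. In the interaction picture generated by this operator together with $K$,

$$S=e^{-i\Phi}B,\qquad B=\mathcal T\exp\Big[-i\int(W-\hat y)_I\,dt\Big]=\sum_jB_j\mathsf T_j . \tag{13}$$

The generator of this picture differs from its translates by quasi-local operators. The passage to it therefore multiplies each $\mathsf T_j$ by a quasi-local unitary. The Dyson series then shows that the $B_j$ are quasi-local and that $\sum_j\|B_j\|<\infty$.

Consider first $\Phi$. Put $\phi(\varepsilon)=\int w(\varepsilon,t)\,dt$ and $\tilde\phi=\phi-\phi(0)$. In a finite box, on states with one added electron,

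$$\Phi=\phi(0)+{\rm Tr}\big[\tilde\phi(h)Q-\tilde\phi(h_0)P\big]+\sum_{\lambda>0}\tilde\phi(\lambda)\,n_\lambda-\sum_{\lambda<0}\tilde\phi(\lambda)(1-n_\lambda), \tag{14}$$

where $n_\lambda$ are the occupations of the levels of $h$. For $\phi(\varepsilon)=\varepsilon$ the last two sums give the excitation energy $K$. In general $|\tilde\phi(\lambda)|\le C|\lambda|$. Evaluating the trace in infinite volume by the Lifshitz–Krein formula, we get

$$|\Phi-\theta_0|\le CK,\qquad \theta_0=\phi(0)-\frac1\pi\int_{-\infty}^0\delta(\varepsilon)\,\phi'(\varepsilon)\,d\varepsilon . \tag{15}$$

Next let $1_\eta$ project onto $K\le\eta$, and let $\langle\cdot\rangle_Q$ be the average in the relaxed sea with projector $Q$. Because $K\ge0$, a state with $K\le\eta$ contains no particle or hole of energy above $\eta$. Therefore

$$\|a((1-Q)f)\,1_\eta\|\le\|1_{[0,\eta]}(h)f\|,\qquad \|a^\dagger(Qf)\,1_\eta\|\le\|1_{[-\eta,0]}(h)f\| . \tag{16}$$

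Both bounds vanish as $\eta\to0$. Normal ordering relative to $Q$ then gives $\|1_\eta(A-\langle A\rangle_Q)1_\eta\|\to0$ for every local $A$, and hence for every quasi-local $A$.

For $j\ne0$, Appendix C shows that $\|1_\eta A\,\mathsf T_j1_\eta\|\to0$. This is the suppression of heavy-particle hopping by the orthogonality catastrophe [15,16]. Summing over $j$, we conclude that on states with one added electron

$$\lim_{\eta\to0}\|1_\eta(S-Z)1_\eta\|=0,\qquad Z=e^{-i\theta_0}\langle B_0\rangle_Q,\qquad |Z|\le1 . \tag{17}$$

We call the hole *pinned* if $W=W_0$ is a one-body operator supported on a fixed finite set of sites. Then $B$ is the second quantization of a one-particle unitary $u$, and $Z=e^{-i\theta_0}\det[1+Q(u-1)]$.

## V. PUMP–PROBE DYNAMICS

### A. Pump of Arbitrary Strength

We return to the full model, Eqs. (1) and (2). Apply Eq. (11) to each term of Eq. (8), and define $R(t)=\sum_L\Lambda(A_L(t))$. The sums converge. For all $t\ge0$ and $T\ge1$ they give

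$$\boxed{\ \big|\Pi(t,-T)-R(t)\,G(T)\big|\le e^{C\ln^3(2+t)}\,T^{-\gamma}\ } \tag{18}$$

together with $|R(t)|\le e^{C\ln^3(2+t)}$.

Without the pump, Eqs. (5) and (18) give $R(t)=\lim_{T\to\infty}G(t+T)/G(T)=1$. The bounds grow more slowly than any exponential, so they can be integrated in Eq. (6) for every fixed $\Gamma>0$. As $T\to\infty$, uniformly in $\omega$,

$$\Delta\chi(\omega,-T)=\mathcal A\,(iT)^{\beta-1}e^{-zT}\big[\mathcal D(\omega)+o(1)\big],\qquad \mathcal D(\omega)=\int_0^\infty e^{-zt}[R(t)-1]\,dt . \tag{19}$$

It remains to show that this leading term is present. Suppose that $\vartheta(t)=\int_0^t|\mu\mathcal E_p|\,dt'$ is positive for $t>0$, and that the phase of $\mathcal E_p$ has a limit as $t\to0^+$. We may take this limit to be zero.

Expand $U_j(t)$ in the pump at small $t$. The term of order $n$, and the corresponding remainder, obey Eq. (8) with an extra factor $\vartheta^n$. The first-order term changes the hole number by an even amount and drops out of Eq. (7). Up to $o(\vartheta^2)$, the second-order term is

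$$-\tfrac12\vartheta^2\,[U_j+U_j^\dagger,[U_j+U_j^\dagger,U_j]]=-\vartheta^2(U_j-U_j^\dagger).$$

Hence $R(t)-1=-\vartheta^2[1+o(1)]$, which is not identically zero. Its Laplace transform is analytic for ${\rm Re}\,z>0$, so $\mathcal D(\omega)$ can vanish only at isolated frequencies.

The envelope of the differential transmission thus decays as $|\tau|^{\beta-1}e^{-|\tau|/T_2}$. Rabi flopping, real carriers and heating by the pump affect only the amplitude. Replacing $U_j(t)$ by $U_j^\dagger(t)$ in Eq. (7) and taking the complex conjugate gives the analog of Eq. (18) for the four-wave-mixing polarization, with $G^*$ in place of $G$.

### B. Off-resonant Pump: the Complete Decay Curve

Most of the signal occurs at $T\lesssim T_2$. To describe this range we use Eq. (12) and let $\Gamma\to0$, with the pump, $\Gamma T>0$ and $\omega/\Gamma$ fixed. In this limit $\chi_0\simeq\mathcal A\,i^{\beta-1}(\beta-1)!\,z^{-\beta}$ grows as $\Gamma^{-\beta}$.

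The interval $0<t<t_p$ contributes only $O(1)$ to Eq. (6). This remains true for any bounded dressing of the transition operator during the pulse. Therefore

$$\Delta\chi=\langle\psi|(z+iK)^{-1}(S-1)\,e^{-(z+iK)T}|\psi\rangle+O(1). \tag{20}$$

Equation (5) also bounds the spectral weight near the edge:

$$\|1_\eta\psi\|^2\le2\eta\,{\rm Re}\int_0^\infty e^{-\eta s}G(s)\,ds\le C\eta^{1-\beta}. \tag{21}$$

Average Eq. (20) over $\Gamma T$ with any smooth weight of compact support in $(0,\infty)$. The averaging window may be an arbitrarily small fixed fraction of $T_2$. The average has the form

$$\Gamma^{-1}\langle\psi|f_1(K/\Gamma)\,(S-1)\,f_2(K/\Gamma)|\psi\rangle+O(1),\qquad |f_i(x)|\le\frac{C}{1+x}.$$

By Eq. (21), the vector $f_i(K/\Gamma)\psi$ has norm at most $C\Gamma^{(1-\beta)/2}$. Its part with $K>N\Gamma$ obeys the same bound with an extra factor $N^{-(1+\beta)/2}$. Replacing $S$ by $Z$ therefore causes an error of at most

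$$C\Gamma^{-\beta}\Big(\|1_{N\Gamma}(S-Z)1_{N\Gamma}\|+N^{-(1+\beta)/2}\Big).$$

Let $\Gamma\to0$ and then $N\to\infty$. By Eq. (17) the error is $o(\Gamma^{-\beta})$. What remains is $(Z-1)\int_T^\infty e^{-zs}G(s)\,ds$. Inserting Eq. (5), we find, after any such average,

$$\boxed{\ \Delta\chi(\omega,\tau)=(Z-1)\,\chi_0(\omega)\,F_\beta\big[(\Gamma-i\omega)|\tau|\big]+o(\Gamma^{-\beta})\ } \tag{22}$$

where

$$F_\beta(x)=\frac1{(\beta-1)!}\int_x^\infty s^{\beta-1}e^{-s}\,ds .$$

For a pinned hole no average is needed. Appendix C shows that Eq. (22) then holds at each delay, with error $O(\Gamma^{-\beta/2-\epsilon})$ for any $\epsilon>0$.

At the edge frequency $\omega=0$, the differential transmission is proportional to $F_\beta(|\tau|/T_2)$. This function satisfies

$$F_\beta(x)=1-\frac{x^\beta}{\beta!}+O(x^{1+\beta}),\qquad F_\beta(x)\underset{x\to\infty}{\simeq}\frac{x^{\beta-1}e^{-x}}{(\beta-1)!},\qquad \int_0^\infty F_\beta(x)\,dx=\beta . \tag{23}$$

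The decay starts with a cusp, and its mean time is $\beta T_2$. The exponential decay of a discrete line corresponds to $\beta=1$.

For a short pulse, the rigid-shift formula of Ref. [6] reduces to Eq. (22) with $Z=\exp(-i\int\Delta E_g\,dt)$. Its functional form is therefore exact in this limit. Changes of the dispersions and of the interaction, however large, alter only $Z$. This is consistent with the finding of Ref. [6] that a rigid shift describes the time dependence better than the magnitude.

### C. The ac Stark Shift

To first order in $w$ and $W$, write $Z=1-i\int\Delta E(t)\,dt$. Equations (13) and (17) give

$$\int\Delta E\,dt=\theta_0-{\rm Tr}\,Q[\phi(h)-\phi(h_0)]+\int\langle W_0\rangle_Q\,dt .$$

By Eq. (14), the first two terms combine into $\phi(0)+{\rm Tr}\,(Q-P)\tilde\phi(h_0)$. The eigenstates of $h_0$ and $h$ have overlaps $\langle\varepsilon|\lambda\rangle=V\langle\varepsilon|e\rangle\langle e|\lambda\rangle/(\varepsilon-\lambda)$. Let $\sigma$ be the spectral measure of $h$ in the orbital $e$, including the bound state. Then

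$$\Delta E(t)=w(0,t)+\langle W_0(t)\rangle_Q+V^2\!\!\iint_{\varepsilon\lambda<0}\!{\rm sgn}(\varepsilon)\,\frac{w(\varepsilon,t)-w(0,t)}{(\varepsilon-\lambda)^2}\,\rho(\varepsilon)\,d\varepsilon\,d\sigma(\lambda). \tag{24}$$

Nothing is lost at the Fermi level when the sums become integrals. In any box, the weights that the two measures give to $[-s,s]$ have product at most $4s^2|{\rm Im}\,g(is)|^2/|d(is)|^2\le4s^2/V^2$. That region therefore contributes $O(s)$.

If $w$ decreases with energy, as it does for a pump far below the gap, the last term of Eq. (24) is negative at every $V$. It provides an exact expression for a correlation redshift of the kind seen numerically in Ref. [6].

A hole self-energy enters $\langle W_0\rangle_Q$ through its *Brillouin-zone average*, whereas for free carriers it enters through its value at $k_F$. The difference is due to the orthogonality catastrophe. We expect it to develop slowly at weak coupling, and we have not obtained a rate.

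## VI. CONCLUSIONS

The non-exponential decay found in Ref. [6] obeys an exact law. In the two-band model, no pump of finite duration changes the exponent of the leading long-delay term. For the pump-dressed Hamiltonian, the full decay curve near the edge is fixed by $\beta$, $T_2$ and one complex amplitude. The shape of this curve thus measures the edge exponent without a model of the nonlinearity.

The derivation assumes spinless electrons, a flat bare valence band, no bare electron–electron interaction and a phenomenological dephasing rate. Equations (22) and (24) concern the effective Hamiltonian (12) as $\Gamma\to0$. We have not tested their accuracy at the value $\Gamma=0.1E_F$ used in Ref. [6].

## APPENDIX A

Here we construct the splitting (9). The factorization is of the Muskhelishvili, or Wiener–Hopf, type familiar from the linear problem [3,17].

**Regularity.** Let $u_x(\varepsilon)$ be the average of $e^{-i{\bf k}\cdot x}$ over the energy shell, so that $|u_x|\le1$. Then $e_x=u_x(h_0)e+e_x^\perp$. The vector $e_x^\perp$ lies in the subspace orthogonal to all $f(h_0)e$, on which $h=h_0$ and $P=Q$.

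Let $s(\varepsilon)$ be the distance to the nearest critical value. Nondegeneracy in two dimensions gives $|\nabla\varepsilon_{\bf k}|^2\ge cs$ and $c\le\rho\le C(1+|\ln s|)$ throughout the band. An energy derivative of $\int f\,\delta(\varepsilon-\varepsilon_{\bf k})\,d^2k$ replaces $f$ by ${\rm div}(f\nabla\varepsilon_{\bf k}/|\nabla\varepsilon_{\bf k}|^2)$. Hence, for $n\le2$,

$$|\rho^{(n)}|\le Cs^{-n}\rho,\qquad |u_x^{(n)}|\le C(1+|x|)^ns^{-n}. \tag{A1}$$

Call a function on the empty part of the band, $0<\lambda<\varepsilon_m$, *tame* if, for every $\epsilon>0$,

$$|f|\le C_\epsilon\,\bar s^{-\epsilon},\qquad |f'|\le C_\epsilon\,\bar s^{-1-\epsilon},\qquad \bar s=\min\{s(\lambda),\lambda\}.$$

Products of tame functions are tame. Splitting the principal-value integrals at $|\varepsilon-\lambda|=s/2$ shows that the boundary values of the Cauchy transforms of $\rho$ and $\rho u_x$ are tame. Since $|d|\ge\pi V\rho\ge c$, so are $1/d$ and $d\sigma/d\lambda=\rho/|d|^2$.

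If $f$ is tame and $q>0$, the Fourier transform of $\lambda^{q-1}f$ is $O(T^{-\min(1,q)+\epsilon})$. To see this, remove intervals of length $1/T$ around the singular points and integrate by parts once.

**Decay.** Let $r=(1-Q)r$, and let $p(\lambda)=\langle e|\delta(\lambda-h)|r\rangle$. The eigenvalue equation for $h$ gives $Pr=P\,k(h_0)e$, with

$$k(\varepsilon)=-V\int_0^{\varepsilon_m}\frac{p(\lambda)\,d\lambda}{\lambda+|\varepsilon|},\qquad \varepsilon<0 . \tag{A2}$$

With $r(T)=e^{ihT}r$, anticommuting past $a_0^\dagger$ gives

$$\|a(r)\psi_T\|=\|a(r(T))\,a_0^\dagger|F\rangle\|\le|\langle e|r(T)\rangle|+\|Pr(T)\| .$$

Suppose that $p$ equals $\lambda^\kappa$ times a tame function, with $0\le\kappa\le1$. The first term is then $O(T^{-1+\epsilon})$. For the second, take $0<b<1/2$ and write

$$\frac1{\lambda+|\varepsilon|}=|\varepsilon|^{-b}\,\lambda^{b-1}\cdot\frac{|\varepsilon|^b\lambda^{1-b}}{\lambda+|\varepsilon|}.$$

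The last factor is tame in $\lambda$, uniformly in $\varepsilon$, and $|\varepsilon|^{-b}$ is square integrable against $\rho$. The Fourier estimate with $q=\kappa+b$ and $b$ close to $1/2$ yields

$$\|a(r)\psi_T\|=O\big(T^{-\min(1,\,\kappa+1/2)+\epsilon}\big). \tag{A3}$$

**Construction.** Factor $d=d_<d_>$, where

$$\ln d_<(z)=\frac1\pi\int_{-\infty}^0\frac{\delta(\varepsilon)\,d\varepsilon}{z-\varepsilon},\qquad \ln d_>(z)=\frac1\pi\int_0^{\varepsilon_m}\frac{\delta(\varepsilon)\,d\varepsilon}{z-\varepsilon}.$$

Because $\delta$ is smooth at zero, $\lambda^\nu d_<(\lambda)$ is tame and bounded between positive constants, and $d_>(z)=O(|z|^\nu)$. The dispersion relation for $d_>$ is

$$d_>(z)=1+\int\frac{\varepsilon\,dm(\varepsilon)}{z-\varepsilon},\qquad dm(\varepsilon)=\frac{V\rho(\varepsilon)\,d\varepsilon}{\varepsilon\,d_<(\varepsilon)}\quad(\varepsilon>0).$$

Since $d_>(0)=0$, $m$ is a probability measure. It follows that $d_>(z)=zM(z)$, with $M(z)=\int dm(\varepsilon)/(z-\varepsilon)$. For a function $u$, define

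$$f_u(\lambda)=\lambda\,d_<(\lambda)\int\frac{u(\lambda)-u(\varepsilon)}{\lambda-\varepsilon}\,dm(\varepsilon). \tag{A4}$$

We claim that

$$(1-P)\,f_u(h)(1-Q)e=(1-P)\Big[u(h_0)-\int u\,dm\Big]e . \tag{A5}$$

Take first $u(\varepsilon)=1/(\zeta-\varepsilon)$ with $\zeta<0$. Then $f_u(\lambda)=\lambda d_<(\lambda)M(\zeta)/(\zeta-\lambda)$. We use $(z-h)^{-1}e=(z-h_0)^{-1}e/d(z)$ and a contour through zero that encloses $(0,\varepsilon_m]$. At energy $\varepsilon>0$, the left side of Eq. (A5) is

$$\frac{M(\zeta)}{2\pi i}\oint\frac{dz}{M(z)(\zeta-z)(z-\varepsilon)}=\frac1{\zeta-\varepsilon}-M(\zeta).$$

The two terms come from expanding the contour past $z=\zeta$ and to infinity, where $1/M\sim z$. This proves Eq. (A5) for such $u$, and by density for all $u\in C^1$.

For $u=u_x$, Eq. (A1) bounds the divided difference in Eq. (A4) by

$$\frac{C(1+|x|)^2}{s(\lambda)+|\lambda-\varepsilon|}.$$

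Its $\lambda$ derivative obeys the same bound divided by $s(\lambda)$. The integral in Eq. (A4) is therefore tame. The bounds persist if $u_x$ is smoothly cut off near the critical values, so dominated convergence extends Eq. (A5) to $u_x$. Now set

$$r_x=f_{u_x}(h)(1-Q)e+(1-P)e_x^\perp,\qquad v_x=e_x-r_x . \tag{A6}$$

By Eq. (A5), $(1-P)v_x=e_+\int u_x\,dm$, so $P_+v_x=v_x$. Also $r_0=0$, $Qr_x=0$ and $\|r_x\|\le C(1+|x|)^2$. The density $p$ of $r_x$ is $\lambda^{1-\nu}$ times a tame function, with constants $O[(1+|x|)^2]$. Equation (A3) with $\kappa=1-\nu$ proves Eq. (9).

As a check, without the pump $i\dot A(0)=a(h_0e)-(V+E_*)a_0$. Expanding $d$ and $d_>$ at infinity gives $\int\varepsilon\,dm=V+E_*$. Hence $\dot R(0)=0$, as required.

## APPENDIX B

We prove Eq. (10). Order every monomial with its creation operators on the left. On number-conserving polynomials define

$$\partial_xY=[Y,a_x^\dagger],\qquad \Delta Y=\sum_{x\in X_L}\{a(v_x),\partial_xY\},\qquad \mathcal NY=\sum_{x\in X_L}(\partial_xY)\,a_x .$$

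The map $\Delta$ makes one Wick contraction, and $\mathcal N$ counts annihilation operators. Put

$$Y(s)=s^{\mathcal N}e^{(1-s)\Delta}\,Y,\qquad Y(1)=Y,\qquad Y(0)=c(Y).$$

Since $\Delta$ lowers $\mathcal N$ by one,

$$s\frac{dY(s)}{ds}=(\mathcal N-\Delta)Y(s)=\sum_x\big[(\partial_xY(s))\,a(r_x)-a(v_x)\,\partial_xY(s)\big].$$

Integration gives the identity in Eq. (10), with $Y_x=\int_0^1\partial_xY(s)\,ds/s$.

Suppose that $\|Y(s)\|\le\mathcal M\|Y\|$ on $[0,1]$. The polynomial $\partial_xY(s)$ has degree at most $|X_L|$ in $s$ and vanishes at $s=0$. Markov's inequality states that $\max\|p'\|\le2n^2\max\|p\|$ for a polynomial of degree $n$ on $[0,1]$. It gives

$$|c(Y)|\le\mathcal M\|Y\|,\qquad \|Y_x\|\le4|X_L|^2\mathcal M\|Y\| . \tag{B1}$$

If $v_x=P'e_x$ for an orthogonal projector $P'$, then $\mathcal M=1$. Indeed, $Y(s)$ is then obtained by substituting $a\to\sqrt s\,a+\sqrt{1-s}\,\tilde a$ and averaging the auxiliary fermions $\tilde a$ in the Slater state $P'$. Neither step increases the norm.

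For the vectors (A6), we compare with $P'=P_+$. The difference is the map

$$D:\ e_x\mapsto v_x-P_+e_x=-P_+r_x,\qquad x\in X_L .$$

Write $D$ as a sum of rank-one maps $D_i$. All contraction maps commute. The one belonging to $D_i$ has square zero and, being a double graded commutator, has norm at most $4\|D_i\|$. Hence

$$\mathcal M\le\prod_i\big(1+4\|D_i\|\big). \tag{B2}$$

It remains to show that $D$ is close to a map of small rank. In Eq. (A2), divide the integration range into $n$ dyadic intervals and the remainder $\lambda<2^{-n}\varepsilon_m$.

- Since $(\lambda+|\varepsilon|)^{-1}\le|\varepsilon|^{-1/4}\lambda^{-3/4}$, the remainder contributes a vector of norm at most $CL^22^{-n/4}$.
- On each dyadic interval, expand $(\lambda+|\varepsilon|)^{-1}$ about the midpoint and keep $n$ terms. The relative error is at most $3^{-n}$, uniformly in $\varepsilon$.

Thus every $P_+r_x$ lies within $CL^22^{-n/4}$ of one fixed subspace of dimension $n^2+1$, the extra direction being $e_+$.

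Choose $n=\lceil C\ln L\rceil$. Then $D$ is the sum of a map of trace norm at most one and a map of rank at most $n^2+1$ and norm at most $CL^3$. Inserting their singular value decompositions into Eq. (B2) gives

$$\mathcal M\le e^4(1+CL^3)^{n^2+1}\le e^{C\ln^3L}.$$

Together with Eq. (B1), this proves Eq. (10).

## APPENDIX C

**Hopping terms.** Let $j\ne0$, and let $h_j$ and $Q_j$ be the translates of $h$ and $Q$. Suppose that $\|1_\eta A\,\mathsf T_j1_\eta\|$ does not tend to zero for some quasi-local $A$. Then there are $\eta_n\to0$ and unit vectors $\xi_n,\xi_n'$ in the range of $1_{\eta_n}$ such that, along a subsequence,

$$\ell(A')=\lim_n\langle\xi_n|A'\,\mathsf T_j|\xi'_n\rangle$$

exists for all quasi-local $A'$ and is not identically zero. By the Schwarz inequality and Eq. (16),

$$|\ell(A_1^\dagger A_2)|^2\le\langle A_1^\dagger A_1\rangle_Q\,\langle A_2^\dagger A_2\rangle_{Q_j}.$$

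So $\ell$ defines a nonzero bounded intertwiner between the Fock representations built on $Q$ and $Q_j$. Both are irreducible, and hence they are equivalent. By the Shale–Stinespring criterion [18], this requires $Q-Q_j$ to be Hilbert–Schmidt.

On the other hand, let $\sigma_0$ and $\sigma_j$ be the spectral measures of $h$ and $h_j$, restricted to the sites $0$ and $j$. On these sites $\mathcal V=h_j-h={\rm diag}(V,-V)$. Then

$${\rm Tr}\,Q(1-Q_j)Q=\int_{\lambda>0}\int_{\lambda'<0}\frac{{\rm tr}\,[d\sigma_j(\lambda)\,\mathcal V\,d\sigma_0(\lambda')\,\mathcal V]}{(\lambda-\lambda')^2}. \tag{C1}$$

The free $2\times2$ spectral density at the Fermi level has eigenvalues $\rho(1\pm|u_j|)$. They are positive, because ${\bf k}\cdot j$ is not constant on a curved arc. The Dyson equation multiplies this density on the left and right by an invertible matrix and its adjoint.

The numerator of Eq. (C1) therefore has a continuous, strictly positive density at $\lambda=\lambda'=0$. The integral diverges logarithmically, as in Anderson's argument [15]. This is a contradiction.

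**Pinned hole.** Now $B$ is generated by one-body kernels that decay faster than any power. Truncating them writes $B$ as a sum of number-conserving operators supported in $X_L$, with norms that decay faster than any power of $L$.

Put $\xi=(z^*-iK)^{-1}\psi$. Then $\|K\xi\|\le C$, and Eq. (21) gives $\|\xi\|\le C\Gamma^{-(1+\beta)/2}$. By Eq. (15), replacing $e^{-i\Phi}$ by $e^{-i\theta_0}$ in Eq. (20) costs $O(1)$.

Apply Appendix B to each local part of $B$ with $v_x=Qe_x$, for which $\mathcal M=1$ and $c(Y)=\langle Y\rangle_Q$. This gives

$$|\langle\xi|B-\langle B\rangle_Q|\psi_T\rangle|\le\sum_xc_x\Big[\|\xi\|\,\|a((1-Q)e_x)\psi_T\|+\|a^\dagger(Qe_x)\xi\|\Big],$$

where $c_x$ decays faster than any power of $|x|$. The constants in the next two estimates grow only polynomially with $|x|$.

- Equation (A3) with $\kappa=0$ bounds the first term by $C\Gamma^{-(1+\beta)/2}T^{-1/2+\epsilon}$.
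- For the second, split $\xi$ into the part with $K\le\Gamma$ and dyadic shells $K\sim E>\Gamma$. By Eq. (21), a shell has norm at most $CE^{-(1+\beta)/2}$. Equation (16) supplies a further factor $CE^{1/2}$. The sum is $O(\Gamma^{-\beta/2})$.

At fixed $\Gamma T$ the total error is $O(\Gamma^{-\beta/2-\epsilon})$. This is the error relative to $(Z-1)\int_T^\infty e^{-zs}G(s)\,ds$, and the rate quoted after Eq. (22) is meant in this sense. Replacing $G$ by its asymptote adds only the corrections to the linear law (5).
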